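\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal P}
\newcommand{\bk}{\mathbf k}

\title[The largest projection bodies in dimensions four and five]{Simplices maximize the volume of the projection body in dimensions four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brannen conjectured that, among convex bodies of given volume in $\R^n$, simplices have the projection bodies of largest volume. This is known to be true for $n\le 3$ and false for $n\ge 9$. We prove it for $n=4$ and $n=5$: every convex body $K\subset\R^4$ satisfies $\vol(\Pi K)\le\frac{160}{3}\vol(K)^3$, every convex body $K\subset\R^5$ satisfies $\vol(\Pi K)\le\frac{625}{4}\vol(K)^4$, and in both cases only simplices give equality. The proof writes $\vol(\Pi K)$ as a sum of mixed volumes in a larger space. It then uses a quantitative form of the argument by which Friedland, Putterman and Szusterman found the equality case in Godbersen's inequality.
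\end{abstract}

\maketitle

\section{Introduction}
A convex body in $\R^n$ is a compact convex set with non-empty interior. Volume is denoted by $\vol_n$, mixed volume by $V_n$, and support functions by $h_K$. An argument $K[j]$ of $V_n$ is to be repeated $j$ times. The projection body $\Pi K$ is defined by $h_{\Pi K}(u)=\vol_{n-1}(K|u^\perp)$ for unit vectors $u$, and we put
\[\PP(K)=\frac{n!}{n^n}\cdot\frac{\vol_n(\Pi K)}{\vol_n(K)^{n-1}}.\]
This functional is continuous and affinely invariant, and it equals $n+1$ on simplices.

In 1982, Schneider \cite{S1982} asked for the maximum of $\PP$ over centrally symmetric bodies, in connection with random hyperplanes. Brannen \cite{B1996} disproved the answer proposed there and, for general bodies, suggested the following.

\begin{conj}[Brannen's conjecture]\label{conj:brannen}
Every convex body $K\subset\R^n$ satisfies $\PP(K)\le n+1$, with equality only for simplices.
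\end{conj}

For $n=2$ this is the Rogers--Shephard inequality. Lutwak, Yang and Zhang \cite{LYZ2001} proved an upper bound in all dimensions, which exceeds the conjectured one by the factor $\sqrt{(n+1)^{n-1}/n!}$, and Saroglou \cite{Sa2011} treated several classes of three-dimensional bodies. The inequality was recently proved for $n=3$, to our knowledge first by Chen, Feng, Li, Xi and Xu; see \cite{FHLX2026} for this case. In higher dimensions it can fail. A product of two ten-dimensional simplices is a counterexample \cite{O2026}, and Feng, Hu, Liu and Xu \cite{FHLX2026} showed that there are counterexamples for every $n\ge 9$.

This leaves the dimensions $4\le n\le 8$. Our first main result settles the lowest of them.

\begin{thm}\label{thm:four}
Every convex body $K\subset\R^4$ satisfies $\vol_4(\Pi K)\le\frac{160}{3}\vol_4(K)^3$. Equality holds if and only if $K$ is a simplex.
\end{thm}

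Our second main result settles the next.

\begin{thm}\label{thm:five}
Every convex body $K\subset\R^5$ satisfies $\vol_5(\Pi K)\le\frac{625}{4}\vol_5(K)^4$. Equality holds if and only if $K$ is a simplex.
\end{thm}

We do not decide the cases $n=6,7,8$.

The method comes from the recent solution of Godbersen's conjecture. Kotrbat\'y and Mouamine \cite{KM2026} proved that inequality by passing to a product space and applying monotonicity of mixed volumes to an inclusion there. Friedland, Putterman and Szusterman \cite{FPS2026} then observed that, if nothing is lost in this step, the Alexandrov--Fenchel inequality forces nothing to be lost when other bodies are placed in some of the slots.

Here is how we use these ideas for Theorem \ref{thm:four}. We realize a polytope $K$ as a section of a simplex $T$, and write $\PP(K)=p_0+\dots+p_n$, where $p_k=p_{n-k}$ is a mixed volume of two copies of $T$. When $K$ is a simplex, all $p_k$ equal $1$. The inclusion $K\subset T$ gives $p_0\le p_1\le 1$, which suffices for $n=3$. However, $p_2$ can exceed $1$: for a product of two triangles, $(p_0,p_1,p_2)=(\frac38,\frac34,\frac98)$. We show that an excess in $p_2$ must be paid for by deficits in $p_0$ and $p_1$. The tool is Proposition \ref{prop:propagation}, a quantitative version of the observation of \cite{FPS2026}, with a fiber polytope of $T$ in the free slot. Finally, equality forces $p_0=1$, and this is an equality case of the higher-order Godbersen inequality.

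Theorem \ref{thm:five} is proved on the same plan, but there is less room. It needs further uses of the Alexandrov--Fenchel inequality and one linear inequality between the $p_k$.

Background is collected in \S\ref{sec:prelim}. In \S\ref{sec:lift} we construct the numbers $p_k$ and prove the estimates common to both dimensions. Theorems \ref{thm:four} and \ref{thm:five} are proved in \S\ref{sec:four} and \S\ref{sec:five}, respectively.

\subsection*{Related work}
The determinant sums in Proposition \ref{prop:det} are, in Gale dual form, the coefficients of the polynomial of a flat vector arrangement. Gao and Yuan \cite{GY2026} proved that these coefficients are log-concave, also by representing them as mixed volumes. Thus \eqref{eq:logconcave} below is their result, which we rederive in our setting. By Lemma \ref{lem:godbersen}, the bound $p_0\le 1$ is Janson's inequality, for which see \cite{FK2026}. Fiber polytopes, and the subdivision in Lemma \ref{lem:tiling}, go back to Billera and Sturmfels \cite{BS1992}.

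\section{Preliminaries}\label{sec:prelim}
We use freely that mixed volumes are symmetric, multilinear, monotone and continuous; see \cite[Chapter 5]{Sch2014}. We need the Alexandrov--Fenchel inequality together with its three-body form.

\begin{thm}[{\cite[Theorem 7.3.1 and Lemma 7.4.1]{Sch2014}}]\label{thm:af}
Let $X_0,X_1,X_2$ and $C_1,\dots,C_{D-2}$ be compact convex sets in $\R^D$, and put $U_{ij}=V_D(X_i,X_j,C_1,\dots,C_{D-2})$. Then $U_{01}^2\ge U_{00}U_{11}$, and
\begin{equation}\label{eq:three}
(U_{00}U_{12}-U_{01}U_{02})^2\le(U_{01}^2-U_{00}U_{11})(U_{02}^2-U_{00}U_{22}).
\end{equation}
\end{thm}

In other words, the matrix $(U_{0i}U_{0j}-U_{00}U_{ij})_{i,j=1,2}$ is positive semidefinite. Hence, for every real $t$,
\begin{equation}\label{eq:hodge}
U_{00}\,(U_{11}-2tU_{12}+t^2U_{22})\le(U_{01}-tU_{02})^2.
\end{equation}

The next result is needed only for the equality statements. Let $\Delta:\R^n\to(\R^n)^{n-1}$ be the diagonal embedding, let $\jmath_1,\dots,\jmath_{n-1}$ be the embeddings of the factors, and set
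\[W(K)=\frac{(n^2-n)!}{(n!)^n}\,V_{n^2-n}(-\Delta K[n-1],\jmath_1K[n-1],\dots,\jmath_{n-1}K[n-1]).\]

\begin{thm}[\cite{FPS2026,FKMW2026}]\label{thm:godbersen}
Every convex body $K\subset\R^n$ satisfies $W(K)\le\vol_n(K)^{n-1}$, and equality holds only if $K$ is a simplex.
\end{thm}

Finally, we recall how to compute the volume of a projection of a polytope. We call $\xi\in\R^n$ \emph{generic} for a finite family of vectors if it lies in no proper subspace spanned by some of them.

\begin{lem}\label{lem:tiling}
Let $R=\bigcap_j\{q_j\ge0\}\subset\R^D\times\R^n$ be a full-dimensional polytope, with one affine function $q_j$ for each facet, and let $\varphi$ be the projection onto $\R^D$. Let $-v_j$ be the gradient of $q_j$ in the last $n$ variables, and let $\xi$ be generic for the $v_j$. Call a face $G$ \emph{upper} if $\xi$ is a non-negative combination of the $v_j$ with $q_j|_G=0$. Then $\vol_D(\varphi R)$ is the sum of $\vol_D(\varphi G)$ over the $D$-dimensional upper faces.

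If such a face lies in exactly $n$ facets, indexed by $B$, then
\[\vol_D(\varphi G)=|\det(v_j)_{j\in B}|\,\mu(G),\]
where $\mu$ is normalized so that $\mu\otimes\prod_{j\in B}dq_j$ is Lebesgue measure.
\end{lem}

\begin{proof}
By linear programming duality, a point of $R$ maximizes $\langle\xi,\cdot\rangle$ on its fiber exactly when it belongs to an upper face. By Carath\'eodory's theorem and genericity, $\xi$ is then a strictly positive combination of $n$ independent vectors $v_j$ whose constraints are active, so the maximizer is unique. Thus $\varphi$ maps the union of the upper faces bijectively onto $\varphi R$, which gives the first claim. For the second, compute the volume of $G+(\{0\}\times[0,1]^n)$ twice: along the fibers of $\varphi$, and along the level sets of $(q_j)_{j\in B}$.
\end{proof}

\section{Lifting the projection body to mixed volumes}\label{sec:lift}

Throughout this section $n\ge4$, and $K\subset\R^n$ is a polytope of volume $1$ which is not a simplex. Let its facets have outer unit normals $u_1,\dots,u_m$ and areas $A_1,\dots,A_m$, and put $a_i=A_iu_i/n$. Then
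\begin{equation}\label{eq:balanced}
\sum_i a_i=0,\qquad \sum_i h_L(a_i)=V_n(L,K[n-1])
\end{equation}
for every compact convex set $L$. In particular, $\sum_i h_K(a_i)=1$.

Set $d=m-1$ and $r=d-n\ge1$. The functions $y_i(z)=h_K(a_i)-\langle a_i,z\rangle$ embed $\R^n$ affinely in the hyperplane $\{y\in\R^m:\sum y_i=1\}$. Extend this embedding to an affine isomorphism $(y_1,\dots,y_m)$ from $\R^n\times\R^r$ onto that hyperplane, and let
\[T=\{y_1\ge0,\dots,y_m\ge0\}\subset\R^n\times\R^r.\]
This is a $d$-simplex. We rescale the factor $\R^r$ so that $\vol_d(T)=n!\,r!/d!$. Let $\Omega$ be the projection of $T$ to $\R^r$, and for $s\in\Omega$ let $T(s)=\{z:(z,s)\in T\}$. Then $T(0)=K$.

Let $\bk=(k_1,\dots,k_N)$ consist of non-negative integers with sum $|\bk|$, and let $L_1,\dots,L_j\subset\R^n$ be compact convex sets, with $|\bk|+j\le n$. We define
\begin{multline*}
M_{\bk}(L_1,\dots,L_j)=\prod_{l=1}^N\binom{r+k_l}{r}\\
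\times\int_{\Omega^N}V_n(T(s_1)[k_1],\dots,T(s_N)[k_N],L_1,\dots,L_j,K[n-|\bk|-j])\,ds,
\end{multline*}
and we write just $M_{\bk}$ when $j=0$. These numbers are symmetric in $k_1,\dots,k_N$. The ones we want to bound are
\[p_k=M_{k,n-k}=p_{n-k},\qquad 0\le k\le n.\]
Our normalization gives $M_n=\binom dr\vol_d(T)=1$, so $p_0=M_0=\vol_r(\Omega)>0$. Define a convex set $Y\subset\R^n$ by $h_Y=(r+1)\int_\Omega h_{T(s)}\,ds$. Directly from the definition,
\begin{equation}\label{eq:append}
M_{\bk,0}=p_0M_{\bk},\qquad M_{\bk,1}=M_{\bk}(Y),\qquad M_{\bk,1,1}=M_{\bk}(Y,Y).
\end{equation}

Now consider the space $\R^n\times(\R^r)^N$, and regard subsets of $\R^n$ as lying in its first factor. Let $T_l$ be the copy of $T$ in the product of $\R^n$ with the $l$-th factor $\R^r$.

\begin{lem}\label{lem:lift}
With $c_N=n!\,(r!)^N/(n+Nr)!$, we have
\[V_{n+Nr}(T_1[r+k_1],\dots,T_N[r+k_N],L_1,\dots,L_j,K[n-|\bk|-j])=c_NM_{\bk}(L_1,\dots,L_j).\]
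\end{lem}

\begin{proof}
Let $L\subset\R^n$ be a compact convex set and let $t_1,\dots,t_N>0$. The section of $\sum t_lT_l+L$ over the point $(t_1s_1,\dots,t_Ns_N)$ is $\sum t_lT(s_l)+L$. Therefore
\[\vol_{n+Nr}\Big(\sum t_lT_l+L\Big)=(t_1\cdots t_N)^r\int_{\Omega^N}\vol_n\Big(\sum t_lT(s_l)+L\Big)\,ds.\]
Take for $L$ a Minkowski combination of $K,L_1,\dots,L_j$ and compare coefficients.
\end{proof}

For $|\bk|\le n-2$, Theorem \ref{thm:af} thus applies to the form
\[Q_{\bk}(X,X')=c_N^{-1}V_{n+Nr}(X,X',T_1[r+k_1],\dots,T_N[r+k_N],K[n-2-|\bk|]).\]
Its values are easy to read off. Starting from $Q_{\bk}(K,K)=M_{\bk}$, replacing an argument $K$ by $T_l$ raises $k_l$ by one, and replacing it by $Y$ appends an index $1$.

\begin{prop}\label{prop:basic}
The numbers $M_{\bk}$ are positive and non-decreasing in each $k_l$. Moreover,
\begin{gather}
p_0\le p_1=M_1\le M_2\le\dots\le M_n=1,\label{eq:chain}\\
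p_k^2\ge p_{k-1}p_{k+1}\qquad(1\le k\le n-1),\label{eq:logconcave}\\
M_{\bk,1,1}\ge p_0M_{\bk,2}\qquad(|\bk|\le n-2),\label{eq:split}\\
M_{1,1}(M_{3,1}+M_{2,2})\le2M_{2,1}^2.\label{eq:sum}
\end{gather}
\end{prop}

\begin{proof}
Since $K\subset T_l$, Lemma \ref{lem:lift} shows that $M_{\bk}$ is non-decreasing in $k_l$. In particular $M_{\bk}\ge p_0^N>0$.

For \eqref{eq:chain} it remains to show that $p_1=M_1$. The $i$-th facet of $T$ has area $d\vol_d(T)|\nabla y_i|$ and outer normal $-\nabla y_i$, whose component in $\R^n$ is $a_i$. Hence $V_d(T[d-1],L)=\vol_d(T)\sum_ih_L(a_i)$ for $L\subset\R^n$. As $c_1=\vol_d(T)$, Lemma \ref{lem:lift} and \eqref{eq:balanced} give $M_{n-1}(L)=V_n(L,K[n-1])$. Taking $L=Y$, we get
\[p_1=M_{n-1}(Y)=V_n(Y,K[n-1])=M_1.\]

The other three statements are Alexandrov--Fenchel inequalities. For \eqref{eq:logconcave}, use $Q_{k-1,n-k-1}$ and the pair $T_1,T_2$. For \eqref{eq:split}, use $Q_{\bk,0,0}$ and the last two copies of $T$, together with \eqref{eq:append}. For \eqref{eq:sum}, use $Q_{1,1}$ and the pair $K,T_1+T_2$.
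\end{proof}

We now relate the $p_k$ to the projection body. Fix $\xi\in\R^n$ generic for the $a_i$. Call $B\subset\{1,\dots,m\}$ a \emph{basis} if $a_B=(a_i)_{i\in B}$ is a basis of $\R^n$, and let $\nu(B)$ be the number of negative coefficients of $\xi$ in this basis.

\begin{prop}\label{prop:det}
We have $p_k=n!\sum_{\nu(B)=k}|\det a_B|$. Consequently,
\[\PP(K)=p_0+p_1+\dots+p_n.\]
\end{prop}

\begin{proof}
For $t,t'>0$, the body $tT_1+t'T_2$ is the image of $tT\times t'T$ under the map $(z,s,z',s')\mapsto(z+z',s,s')$. Apply Lemma \ref{lem:tiling}, with $z$ as the coordinate along the fibers. The vectors $v_j$ are the $a_i$ for the first factor and the $-a_i$ for the second. So the upper faces of codimension $n$ correspond to the bases $B$: one imposes the $i$-th facet equation in the first factor if the coefficient of $a_i$ in $\xi$ is positive, and in the second factor if it is negative.

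Lebesgue measure on $\R^d$ is $n!\,r!$ times the measure given by any $d$ of the coordinates $y_i$. Hence a basis with $\nu(B)=k$ contributes
\[|\det a_B|\,(n!\,r!)^2\,\frac{t^{r+k}}{(r+k)!}\,\frac{(t')^{r+n-k}}{(r+n-k)!}\]
to the volume of $tT_1+t'T_2$. By Lemma \ref{lem:lift}, the coefficient of $t^{r+k}(t')^{r+n-k}$ in this volume is $n!\,(r!)^2p_k/((r+k)!\,(r+n-k)!)$. This proves the first claim.

By Cauchy's formula, $\Pi K$ is the zonotope $\sum_i\frac n2[-a_i,a_i]$. Its volume is $n^n\sum_B|\det a_B|$, which gives the second claim.
\end{proof}

\begin{lem}\label{lem:godbersen}
We have $p_0=W(K)$.
\end{lem}

\begin{proof}
The body $-t_0\Delta K+\sum_{l=1}^{n-1}t_l\jmath_lK$ is the image of $t_0K\times\dots\times t_{n-1}K$ under $(z_0,\dots,z_{n-1})\mapsto(z_l-z_0)_{l\ge1}$. Apply Lemma \ref{lem:tiling}, with $z_0$ as the coordinate along the fibers. An upper face $t_0F_0\times\dots\times t_{n-1}F_{n-1}$ contributes a multiple of $\prod t_l^{\dim F_l}$. So the coefficient of $\prod t_l^{n-1}$ comes from the ordered $n$-tuples of facets of $K$ whose normals have $\xi$ in their positive hull. It equals $n!\,n^n\sum_{\nu(B)=0}|\det a_B|=n^np_0$. By the definition of mixed volumes, the same coefficient equals $n^nW(K)$.
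\end{proof}

We come to the main estimate. Put
\[\lambda=\frac{M_{2,1}}{M_{1,1}}\ge1,\qquad \kappa=\frac{M_{1,1,1}}{M_{2,1}^2}.\]
If $p_1=1$, then by \eqref{eq:chain} replacing a copy of $K$ by $T$ does not change $M_1$. The next proposition then shows that the same is true with $Y$ in a free slot, that is, $\lambda=1$. In general it bounds $\lambda$ in terms of $1-p_1$.

\begin{prop}\label{prop:propagation}
Suppose that $1\le\lambda_0\le\lambda$, that $0<\kappa_0\le1/\lambda_0$, and that $\kappa\sqrt\lambda\ge\kappa_0\sqrt{\lambda_0}$. Then
\[\Big(1-\frac1{\lambda_0}\Big)^2\le(1-p_1)(1-\kappa_0).\]
\end{prop}

\begin{proof}
Apply \eqref{eq:hodge} to the form $Q_1$ with $(X_0,X_1,X_2)=(Y,K,T)$. This gives
\[p_1-2tM_2+t^2M_3\le\frac{(M_{1,1}-tM_{2,1})^2}{M_{1,1,1}}=\frac{(1/\lambda-t)^2}{\kappa}.\]
For $0\le t\le1$, the inequalities $M_2\le M_3\le1$ imply $2tM_2-t^2M_3\le2t-t^2$. Therefore
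\begin{equation}\label{eq:star}
1-p_1\ge(1-t)^2-\frac{(1/\lambda-t)^2}{\kappa}\qquad(0\le t\le1).
\end{equation}

Let $\theta=1-1/\lambda_0$. We may assume $\theta>0$, so that $0<\theta\le1-\kappa_0$. Put $t=1-\theta/(1-\kappa_0)\in[0,1)$. If $t\ge1/\lambda$, then \eqref{eq:star} at the point $1/\lambda$ gives
\[1-p_1\ge(1-1/\lambda)^2\ge(1-t)^2\ge\frac{\theta^2}{1-\kappa_0}.\]
If $t<1/\lambda$, then the function $x\mapsto\sqrt x\,(1/x-t)^2$ decreases on $[\lambda_0,\lambda]$, and so
\[\frac{(1/\lambda-t)^2}{\kappa}\le\frac{\sqrt\lambda\,(1/\lambda-t)^2}{\kappa_0\sqrt{\lambda_0}}\le\frac{(1/\lambda_0-t)^2}{\kappa_0}=\frac{\kappa_0\theta^2}{(1-\kappa_0)^2}.\]
Now \eqref{eq:star} again gives $1-p_1\ge\theta^2/(1-\kappa_0)$.
\end{proof}

In the next two sections we use the ratios
\[\tau=p_0/p_1,\qquad\sigma=p_2/p_1.\]
The sequence $(p_k)$ is positive, symmetric and log-concave, so it is non-decreasing up to its middle. Also, \eqref{eq:split} gives $M_{1,1,1}\ge p_0M_{2,1}$, and $M_{2,1}\le M_{n-1,1}=p_1$. Hence
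\begin{equation}\label{eq:ratios}
1\le\sigma\le1/\tau,\qquad\kappa\ge\tau.
\end{equation}
In particular, Proposition \ref{prop:propagation} applies with $\kappa_0=\tau$ whenever $1\le\lambda_0\le\min(\lambda,\sigma)$.

\section{Proof of Theorem \ref{thm:four}: dimension four}\label{sec:four}

\begin{prop}\label{prop:four}
If $n=4$ and $K$ is as in \S\ref{sec:lift}, then $\PP(K)\le4+p_0$.
\end{prop}

\begin{proof}
Here $M_{3,1}=p_1$ and $M_{2,2}=p_2$. So \eqref{eq:sum} gives $p_1+p_2\le2\lambda M_{2,1}\le2\lambda p_1$, and we may take $\lambda_0=(1+\sigma)/2$ and $\kappa_0=\tau$ in Proposition \ref{prop:propagation}. Writing $\alpha=1-p_1$, $\gamma=1-\tau$ and $\theta=(\sigma-1)/(\sigma+1)$, we obtain
\[\theta\le\sqrt{\alpha\gamma}\le\sqrt\alpha.\]
It follows that
\[p_2-p_1=\frac{2\theta(1-\alpha)}{1-\theta}\le2\theta(1+\sqrt\alpha)\le2\sqrt{\alpha\gamma}+2\alpha\le3\alpha+\gamma.\]
By Proposition \ref{prop:det},
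\[\PP(K)=2p_0+3p_1+(p_2-p_1)\le(1-\alpha)(5-2\gamma)+3\alpha+\gamma=5-2\alpha(1-\gamma)-\gamma.\]
Since $1-p_0=\alpha(1-\gamma)+\gamma$, the right-hand side is at most $4+p_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Let $K\subset\R^4$ be a convex body of volume $1$. It is a limit of polytopes of volume $1$ which are not simplices. By Proposition \ref{prop:four}, Lemma \ref{lem:godbersen} and continuity,
\[\PP(K)\le4+W(K).\]
By Theorem \ref{thm:godbersen}, this is at most $5$, and it is less than $5$ unless $K$ is a simplex. Finally, $5\cdot4^4/4!=160/3$.
\end{proof}

\section{The inequality in dimension five}\label{sec:five}

Now let $n=5$, and let $K$ be as in \S\ref{sec:lift}. Then $\PP(K)=2p_1(1+\tau+\sigma)$, so we must show that $p_1(1+\tau+\sigma)\le3$. We begin with a linear inequality, which limits the size of $\sigma$.

\begin{lem}\label{lem:planar}
We have $p_2\le5p_0+p_1$, that is, $\tau\ge(\sigma-1)/5$.
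\end{lem}

\begin{proof}
For a basis $B$, write $\xi=\sum_{i\in B}\beta_ia_i$, and consider
\[\Sigma=\sum_B|\det a_B|\sum_{\{i,j\}\subset B}\sgn(\beta_i\beta_j).\]
For $\nu(B)=0,\dots,5$, the inner sum equals $10,2,-2,-2,2,10$, respectively. By Proposition \ref{prop:det}, $5!\,\Sigma=4(5p_0+p_1-p_2)$. So we must show that $\Sigma\ge0$.

Group the terms according to $I=B\setminus\{i,j\}$, and fix $I$. Choose a basis $f,g$ of the linear functionals vanishing on the span of $(a_l)_{l\in I}$, with $f(\xi)=0$. Put $f_i=f(a_i)$. If $f_i=0$, then by genericity $a_i$ lies in that span and contributes nothing. For the remaining indices put $x_i=g(a_i)/f_i$.

There is a constant $C>0$ such that $|\det a_{I\cup\{i,j\}}|=C|f_if_j|\,|x_i-x_j|$. If this is non-zero, then $\beta_if_i+\beta_jf_j=0$, so $\sgn(\beta_i\beta_j)=-\sgn(f_if_j)$. Since $\sum f_i=0$ by \eqref{eq:balanced}, the terms belonging to $I$ add up to
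\[-C\sum_{i<j}f_if_j|x_i-x_j|=C\int_\R\Big(\sum_{x_i\le x}f_i\Big)^2dx\ge0.\qedhere\]
\end{proof}

For $\sigma\ge1$, define
\[\ell(\sigma)=\frac{\sigma+1+\sqrt{3\sigma+1}}4,\qquad\theta(\sigma)=1-\frac1{\ell(\sigma)}.\]
Both functions are concave and increasing, and $1\le\ell(\sigma)\le\sigma$. In terms of $z=\sqrt{3\sigma+1}$,
\begin{equation}\label{eq:z}
\ell=\frac{(z+1)(z+2)}{12},\qquad\theta=\frac{(z-2)(z+5)}{(z+1)(z+2)},\qquad\frac\sigma\ell=\frac{4(z-1)}{z+2}.
\end{equation}
The value $\sigma=2.28$ corresponds to $z=2.8$ and $\sigma/\ell=3/2$.

\begin{prop}\label{prop:five}
We have
\begin{align}
\theta(\sigma)^2&\le(1-p_1)(1-\tau),\label{eq:small}\\
\theta(\sigma)^2&\le(1-p_1)(1-1.16\,\tau)\qquad\text{if }\sigma>2.28.\label{eq:large}
\end{align}
\end{prop}

\begin{proof}
Apply \eqref{eq:three} to the form $Q_{2,1}$ with $(X_0,X_1,X_2)=(T_1,K,T_2)$. Since $M_{4,1}=p_1$ and $M_{3,2}=M_{2,3}=p_2$, we get
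\[(p_1M_{2,2}-p_2M_{3,1})^2\le(M_{3,1}^2-p_1M_{2,1})(p_2^2-p_1p_2).\]
The first factor on the right is non-negative by Theorem \ref{thm:af}, so we may define $\eta\in[0,1)$ by $p_1M_{2,1}=(1-\eta^2)M_{3,1}^2$. Put $b=\sqrt{\sigma(\sigma-1)}<\sigma$. The last display and the bound $M_{3,1}\le p_1$ give
\begin{equation}\label{eq:eta}
M_{2,2}\ge(\sigma-b\eta)M_{3,1},\qquad M_{2,1}\le(1-\eta^2)M_{3,1}\le(1-\eta^2)p_1.
\end{equation}
Together with \eqref{eq:sum}, this yields
\[2\lambda\ge\frac{M_{3,1}+M_{2,2}}{M_{2,1}}\ge\frac{\sigma+1-b\eta}{1-\eta^2}\ge2\ell(\sigma).\]
For the last step, note that $w=2\ell(\sigma)$ satisfies $w(\sigma+1-w)=b^2/4$, so that
\[\sigma+1-b\eta-w(1-\eta^2)=w\Big(\eta-\frac b{2w}\Big)^2.\]
Now \eqref{eq:small} follows from Proposition \ref{prop:propagation} with $\lambda_0=\ell(\sigma)$ and $\kappa_0=\tau$.

For \eqref{eq:large} we need a better lower bound on $\kappa$. The Alexandrov--Fenchel inequality for $Q_{1,1}$ and the pair $K,Y$, followed by two applications of \eqref{eq:split}, gives
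\[M_{1,1,1}^2\ge M_{1,1}M_{1,1,1,1}\ge p_0M_{1,1}M_{2,1,1}\ge p_0^2M_{1,1}M_{2,2}.\]
Using \eqref{eq:eta} and $b<\sigma$, we obtain
\[\kappa^2\lambda\ge\frac{p_0^2}{M_{2,1}^2}\cdot\frac{M_{2,2}}{M_{2,1}}\ge\frac{\tau^2\sigma(1-\eta)}{(1-\eta^2)^3}=\frac{\tau^2\sigma}{(1+\eta)^3(1-\eta)^2}\ge0.9\,\tau^2\sigma.\]
Here we used that $(1+\eta)^3(1-\eta)^2$ is largest at $\eta=1/5$, where it equals $1.10592<10/9$.

If $\sigma>2.28$, then $\sigma>\frac32\ell(\sigma)$ by \eqref{eq:z}. Since $1.35>1.16^2$, it follows that $\kappa\sqrt\lambda\ge1.16\,\tau\sqrt{\ell(\sigma)}$. Moreover, $1.16\,\tau\le1.16/\sigma<1/\ell(\sigma)$. So Proposition \ref{prop:propagation} applies with $\lambda_0=\ell(\sigma)$ and $\kappa_0=1.16\,\tau$.
\end{proof}

What remains is an inequality between three real numbers.

\begin{lem}\label{lem:numbers}
Let $p_1\in[0,1]$, $\sigma\ge1$ and $(\sigma-1)/5\le\tau\le1/\sigma$ be any real numbers satisfying \eqref{eq:small} and \eqref{eq:large}. Then $p_1(1+\tau+\sigma)\le3$, with equality only if $p_1=\tau=\sigma=1$.
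\end{lem}

\begin{proof}
The claim is clear if $\sigma=1$. Since $\sigma(\sigma-1)\le5$, we have $\sigma<2.8$. Write $\theta=\theta(\sigma)$.

Suppose first that $1<\sigma\le2.28$. Put $\alpha=1-p_1$ and $\gamma=1-\tau$. By the arithmetic-geometric mean inequality and \eqref{eq:small},
\[p_1(1+\tau+\sigma)=(1-\alpha)(\sigma+2-\gamma)\le\big(\sqrt{\sigma+2}-\sqrt{\alpha\gamma}\big)^2\le\big(\sqrt{\sigma+2}-\theta\big)^2.\]
So it suffices to show that $\sqrt{\sigma+2}-\sqrt3<\theta$. By \eqref{eq:z},
\[\frac{\sqrt{\sigma+2}-\sqrt3}{\theta}=\frac{z+1}{\sqrt3}\cdot\frac{z+2}{z+5}\cdot\frac{z+2}{3+\sqrt{z^2+5}},\qquad2<z\le2.8.\]
Each factor increases with $z$, and at $z=2.8$ the product is less than
\[\frac{3.8\cdot4.8^2}{1.73\cdot7.8\cdot6.58}<\frac{87.6}{88.7}<1.\]

Suppose now that $\sigma=2.28+w$ with $0<w<0.52$, and assume for a contradiction that $p_1(1+\tau+\sigma)\ge3$. Then \eqref{eq:large} gives
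\[\theta^2\le(1-1.16\,\tau)\,\frac{\sigma-2+\tau}{\sigma+1+\tau}.\]
On the interval $(\sigma-1)/5\le\tau\le1/\sigma$ we have $0.256\le\tau<0.44$. There the right-hand side is positive, and its logarithmic derivative in $\tau$ is
\[\frac3{(\sigma-2+\tau)(\sigma+1+\tau)}-\frac{1.16}{1-1.16\,\tau}\le\frac3{0.536\cdot3.536}-\frac{1.16}{0.70304}<0.\]
We may therefore replace $\tau$ by $(\sigma-1)/5$, and we get
\[\theta^2(17.68+6w)\le(0.70304-0.232w)(2.68+6w)\le1.89+3.6w-1.39w^2.\]
On the other hand, $\theta(2.28)>0.342$ and $\theta(2.8)>0.417$. By concavity $\theta\ge0.342+0.144w$, whence
\[\theta^2(17.68+6w)\ge2.06+2.44w+0.95w^2.\]
Subtracting, we find $0.17-1.16w+2.34w^2\le0$. This is impossible, because $1.16^2<4\cdot0.17\cdot2.34$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Let $K\subset\R^5$ be a convex body of volume $1$, and choose polytopes $K_j\to K$ of volume $1$ which are not simplices. By \eqref{eq:chain}, \eqref{eq:ratios}, Lemma \ref{lem:planar} and Proposition \ref{prop:five}, the triple $(p_1,\tau,\sigma)$ of each $K_j$ satisfies the hypotheses of Lemma \ref{lem:numbers}. These hypotheses define a compact set, so along a subsequence the triples converge to a triple $(p_1,\tau,\sigma)$ which also satisfies them. By continuity, Proposition \ref{prop:det} and Lemma \ref{lem:godbersen},
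\[\PP(K)=2p_1(1+\tau+\sigma),\qquad W(K)=p_1\tau.\]
Lemma \ref{lem:numbers} now gives $\PP(K)\le6$, which is the asserted bound because $6\cdot5^5/5!=625/4$. If equality holds, then $p_1=\tau=1$, so $W(K)=1$, and $K$ is a simplex by Theorem \ref{thm:godbersen}.
\end{proof}

\end{document}
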